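\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uq}{\mathcal{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\ws}{\mathbf{W}}
\newcommand{\sbe}{\mathbf{S}_\beta}
\newcommand{\si}{\sigma}

\begin{document}

\title[Continuity of the dimension of the univoque set]{A short proof of the continuity of the Hausdorff dimension of the univoque set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uq_q$ be the set of numbers with exactly one expansion in base $q$ over the digits $0,1,\dots,M$. Allaart and Kong, completing work of Komornik, Kong and Li, showed that the entropy of the set of these expansions is continuous in $q$, and that dividing it by $\log q$ gives the Hausdorff dimension of $\uq_q$. We give a short, self-contained proof of both results for every $M$. The entropy is monotone in $q$, and a comparison with interval maps of constant slope shows that it skips no value.
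\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a positive integer, let $\Omega:=\{0,1,\dots,M\}^{\N}$, and let $q\in(1,M+1]$. A sequence $x=(x_i)\in\Omega$ is a \emph{$q$-expansion} of the number
\[
\pi_q(x):=\sum_{i=1}^\infty\frac{x_i}{q^i}.
\]
Every point of $I_q:=[0,M/(q-1)]$ has such an expansion, because the intervals $(d+I_q)/q$, $d=0,\dots,M$, cover $I_q$. The study of these expansions began with R\'enyi \cite{Renyi} and Parry \cite{Parry}, and that of their uniqueness with Erd\H{o}s, Jo\'o, Komornik and their coauthors (see \cite{EJK}). The points of $I_q$ with only one $q$-expansion form the \emph{univoque set} $\uq_q$, and their expansions form the \emph{symbolic univoque set} $\us_q:=\pi_q^{-1}(\uq_q)$.

Given a nonempty $X\subseteq\Omega$, write $B_k(X)$ for the set of words of length $k$ that appear in members of $X$. By subadditivity, the \emph{topological entropy}
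\[
h(X):=\lim_{k\to\infty}\frac{\log\#B_k(X)}{k}
\]
exists. We put $H(q):=h(\us_q)$. This paper gives a new proof of the following two theorems.

\begin{theorem}\label{thm:main1}
The function $H$ is continuous on $(1,M+1]$.
\end{theorem}

\begin{theorem}\label{thm:main2}
We have $\dim_H\uq_q=H(q)/\log q$ for all $q\in(1,M+1]$. In particular, $\dim_H\uq_q$ is continuous in $q$.
\end{theorem}

These statements go back to Glendinning and Sidorov \cite{GS}. The proof published by Komornik, Kong and Li \cite{KKL} had a gap, and a complete one was supplied by Allaart and Kong \cite{AK}. It approximates $\us_q$ from both sides by subshifts of finite type and compares their languages through a case analysis, which relies on the theory of entropy plateaus from \cite{ABK}. For $M=1$, Lu, Steiner and Zou \cite{LSZ} later gave another proof, which also covers expansions in two bases. They use generating functions to express the entropy through the largest root of a kneading equation (see also \cite{BSV}), and deduce continuity from this formula. There are also general continuity theorems for interval maps with holes, such as those of Raith \cite{Raith} and of Bandtlow and Rugh \cite{BR}; the latter rests on spectral perturbation theory for transfer operators.

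Our proof never estimates the difference between the entropies at two nearby bases. Since $H$ is nondecreasing, it is enough to show that $H$ takes every value $\log\beta$ with $1<\beta\le M+1$. So we start from $\beta$ and look for $q$. Consider the map
\[
t\mapsto\beta t+\frac{M+1-\beta}{2}\pmod 1
\]
on $(0,1]$, and take $q$ to be the base in which the itinerary of the point $1$ is an expansion of $1$. Apart from countably many exceptions and simple prefixes, the unique $q$-expansions are then exactly the itineraries of this map, and these have entropy $\log\beta$. The same correspondence yields a H\"older map from part of the univoque set onto almost all of $(0,1)$, which gives Theorem \ref{thm:main2}. No approximating subshifts, plateaus or kneading determinants are needed, and all bases and all $M$ are treated at once.

The ingredients are classical. Measuring entropy against maps of constant slope is a standard device of kneading theory \cite{MT} (cf.\ also \cite{Douady} for unimodal maps). For even $M$, the map above is a translate of the symmetric $\beta$-transformation of Akiyama and Scheicher \cite{AS}, up to the convention at the endpoints. Closest to our construction are the work of Faller and Pfister \cite{FP} and that of Langeveld and Samuel \cite{LS}. The former pass in the opposite direction, from a lexicographic subshift to a map $\beta t+\alpha \pmod 1$ of the same entropy. The latter realize intermediate $\beta$-transformations as greedy transformations with a hole at $0$. Our contribution is the observation that the symmetric family alone, with monotonicity, proves both theorems. We include proofs of all the facts about expansions and entropy that we use.

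Section \ref{sec:symbolic} contains three elementary lemmas. Theorem \ref{thm:main1} is proved in Section \ref{sec:continuity}, and Theorem \ref{thm:main2} in Section \ref{sec:dimension}.

\section{Symbolic univoque sets}\label{sec:symbolic}

We write $\si$ for the left shift on $\Omega$, and $\overline{x}:=(M-x_i)$ for the \emph{reflection} of $x=(x_i)$. By a \emph{projection with base $b>1$} we mean a map $\psi:\Omega\to\R$ of the form
\[
\psi(x)=\sum_{i=1}^\infty\frac{x_i-c}{b^i},
\]
where $c$ is a real constant. For instance, $\pi_q$ is a projection with base $q$. If $x$ and $y$ agree in their first $k-1$ digits, then
\begin{equation}\label{eq:difference}
b^k\big(\psi(x)-\psi(y)\big)=x_k-y_k+\psi(\si^kx)-\psi(\si^ky).
\end{equation}
Note also that
\begin{equation}\label{eq:reflect}
\pi_q(x)+\pi_q(\overline{x})=\frac{M}{q-1}\ge1,
\end{equation}
so $\us_q$ is invariant under reflection. We begin with the usual criterion for uniqueness (cf.\ \cite{EJK}).

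\begin{lemma}\label{lem:unique}
A sequence $x\in\Omega$ lies in $\us_q$ if and only if, for every $n\ge1$,
\[
x_n<M\ \Longrightarrow\ \pi_q(\si^nx)<1\qquad\text{and}\qquad x_n>0\ \Longrightarrow\ \pi_q(\si^n\overline{x})<1.
\]
\end{lemma}

\begin{proof}
If $x_n<M$ and $\pi_q(\si^nx)\ge1$, take an expansion $z$ of $\pi_q(\si^nx)-1\in I_q$. Then $x_1\dots x_{n-1}(x_n+1)z$ is a second expansion of $\pi_q(x)$. Thus the first condition is necessary, and by reflection so is the second.

Conversely, suppose $\pi_q(x)=\pi_q(y)$, where $x$ and $y$ first differ at position $k$. Reflecting both if necessary, we may assume $x_k<y_k$. Then $x_k<M$, while \eqref{eq:difference} gives $\pi_q(\si^kx)\ge y_k-x_k\ge1$.
\end{proof}

The lemma shows that $\si(\us_q)\subseteq\us_q$. As $\pi_q(x)$ is nonincreasing in $q$, it also shows that $\us_p\subseteq\us_q$ for $p<q$. Hence \emph{$H$ is nondecreasing}. Finally, it shows that $\us_q$ contains the set
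\[
\ws_q:=\{x\in\Omega:\ \pi_q(\si^nx)<1\text{ and }\pi_q(\si^n\overline{x})<1\text{ for all }n\ge0\},
\]
which is invariant under $\si$ and under reflection. Passing to this subset loses no entropy, by a familiar count (cf.\ \cite[Section 2]{AK}).

\begin{lemma}\label{lem:core}
If $\ws_q\neq\emptyset$, then $H(q)=h(\ws_q)$.
\end{lemma}

\begin{proof}
Let $x\in\us_q$. If $\pi_q(\si^nx)<1$, then $\pi_q(\si^{n+1}x)<1$. This follows from Lemma \ref{lem:unique} when $x_{n+1}<M$, and from $q\pi_q(\si^nx)-M<q-M\le1$ when $x_{n+1}=M$. The same holds for $\overline{x}$.

Suppose $x$ begins with $d^me$, where $d\ne e$ are digits and $m\ge1$. One of $d,e$ is less than $M$ and one is positive, so Lemma \ref{lem:unique} and the preceding paragraph give $\si^{m+1}x\in\ws_q$. Every word in $B_k(\us_q)$ is a prefix of a member of $\us_q$. It therefore has the form $d^k$, or the form $d^mew$ with $1\le m<k$ and $w\in B_{k-m-1}(\ws_q)$. Hence
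\[
\#B_k(\ws_q)\le\#B_k(\us_q)\le k(M+1)^2\,\#B_k(\ws_q).\qedhere
\]
\end{proof}

The last lemma lets us pass from one projection to another. It is a variant of Parry's argument in \cite{Parry}. For a projection $\psi$, let
\[
E(\psi):=\{x\in\Omega:\ 0<\psi(\si^nx)\le1\text{ for all }n\ge0\}.
\]

\begin{lemma}\label{lem:compare}
Let $\psi$ and $\chi$ be projections, and let $a\in E(\psi)$ satisfy $\psi(a)=\chi(a)=1$ and $\chi(\si^na)>0$ for all $n\ge0$. Then $\chi(x)<1$ for every $x\in E(\psi)\setminus\{a\}$.
\end{lemma}

\begin{proof}
Let $b$ and $r$ be the bases of $\psi$ and $\chi$, and let $s$ be the supremum of $\chi$ on $E(\psi)$, so that $1\le s<\infty$. Take $x\in E(\psi)\setminus\{a\}$, and let $k$ be the first position at which $x$ and $a$ differ. By \eqref{eq:difference} for $\psi$,
\[
x_k-a_k=b^k\big(\psi(x)-1\big)+\psi(\si^ka)-\psi(\si^kx)<1,
\]
so $x_k-a_k\le-1$. Since $\si^kx\in E(\psi)$ and $\chi(\si^ka)>0$, \eqref{eq:difference} for $\chi$ now gives
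\begin{equation}\label{eq:contract}
\chi(x)-1<\frac{s-1}{r^k}\le\frac{s-1}{r}.
\end{equation}
We also have $\chi(a)-1=0\le(s-1)/r$. Taking the supremum over $E(\psi)$ yields $s-1\le(s-1)/r$. Thus $s=1$, and \eqref{eq:contract} reads $\chi(x)<1$.
\end{proof}

\section{Continuity of $H$}\label{sec:continuity}

For $\beta\in(1,M+1]$ we define
\[
c:=\frac{M+1-\beta}{2}\ge0,\qquad \phi(x)=\phi_\beta(x):=\sum_{i=1}^\infty\frac{x_i-c}{\beta^i},
\]
and
\[
\sbe:=\{x\in\Omega:\ 0<\phi(\si^nx)<1\text{ for all }n\ge0\}.
\]
The constant $c$ is chosen so that
\begin{equation}\label{eq:symmetry}
\phi(x)+\phi(\overline{x})=\frac{M-2c}{\beta-1}=1.
\end{equation}
In particular, $\sbe$ is invariant under reflection as well as under $\si$.

\begin{theorem}\label{thm:onto}
For every $\beta\in(1,M+1]$ there is a base $q\in(1,M+1]$ such that $\ws_q=\sbe$ and $H(q)=\log\beta$.
\end{theorem}

Continuity follows at once from this.

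\begin{proof}[Proof of Theorem \ref{thm:main1}]
The function $H$ is nondecreasing, with values in $[0,\log(M+1)]$. If it had a discontinuity, it would omit a nonempty open subinterval of this range. Theorem \ref{thm:onto} rules this out.
\end{proof}

We now fix $\beta$ and prove Theorem \ref{thm:onto}. For $t\in(0,1]$ we have $0<\beta t+c\le M+1$, so there is exactly one way to write
\[
\beta t+c=d(t)+T(t)\qquad\text{with}\quad d(t)\in\{0,1,\dots,M\},\quad T(t)\in(0,1].
\]
The \emph{itinerary} of $t$ is $\iota(t):=d(t)\,d(Tt)\,d(T^2t)\ldots\in\Omega$. Iterating $t=(d(t)-c+Tt)/\beta$ gives $\phi(\iota(t))=t$. Hence $\phi(\si^n\iota(t))=T^nt$ for all $n$, and $\iota(t)\in E(\phi)$. Conversely, every $x\in E(\phi)$ is the itinerary of $\phi(x)$, because $\beta\phi(\si^nx)+c=x_{n+1}+\phi(\si^{n+1}x)$ for all $n\ge0$.

Thus $\sbe$ consists of the itineraries of those $t$ for which $T^nt\ne1$ for all $n\ge0$. As $T$ is finite-to-one,
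\begin{equation}\label{eq:full}
\phi(\sbe)\text{ contains all but countably many points of }(0,1).
\end{equation}

\subsection{Construction of the base $q$.}

\begin{proposition}\label{prop:base}
There is a base $q\in(1,M+1]$ with $\ws_q=\sbe$.
\end{proposition}

\begin{proof}
Let $a:=\iota(1)$, so that $a\in E(\phi)$ and $\phi(a)=1$. Since $\phi(0^\infty)\le0$, the sequence $a$ has infinitely many nonzero digits. Hence $\pi_r(a)\to\infty$ as $r\searrow1$, whereas $\pi_{M+1}(a)\le1$. So there is $q\in(1,M+1]$ with $\pi_q(a)=1$. Moreover, $\pi_q(\si^na)>0$ for all $n$.

Lemma \ref{lem:compare} with $(\psi,\chi)=(\phi,\pi_q)$ shows that
\begin{equation}\label{eq:first}
\pi_q<1\quad\text{on }E(\phi)\setminus\{a\}.
\end{equation}
The set $\sbe$ lies in $E(\phi)\setminus\{a\}$ and is invariant under $\si$ and reflection. Therefore $\sbe\subseteq\ws_q$.

Each $\si^na$ lies in $E(\phi)$, so \eqref{eq:first} and $\pi_q(a)=1$ also give $a\in E(\pi_q)$. We may thus apply Lemma \ref{lem:compare} again, with $(\psi,\chi)=(\pi_q,\phi)$, and obtain
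\[
\phi<1\quad\text{on }E(\pi_q)\setminus\{a\}.
\]
By \eqref{eq:reflect}, $\pi_q$ is positive on $\ws_q$, so $\ws_q\subseteq E(\pi_q)\setminus\{a\}$. Hence each $x\in\ws_q$ satisfies $\phi(\si^nx)<1$ and $\phi(\si^n\overline{x})<1$ for all $n\ge0$. By \eqref{eq:symmetry}, this says that $x\in\sbe$.
\end{proof}

\subsection{The entropy of $\sbe$.}

The next statement is an instance of the well-known fact that an interval map of constant slope $\beta$ has entropy $\log\beta$ (cf.\ \cite{MS}).

\begin{proposition}\label{prop:entropy}
$h(\sbe)=\log\beta$.
\end{proposition}

\begin{proof}
If $x,y\in\sbe$ agree in their first $n$ digits, then
\begin{equation}\label{eq:close}
|\phi(x)-\phi(y)|=\beta^{-n}\,|\phi(\si^nx)-\phi(\si^ny)|\le\beta^{-n}.
\end{equation}
So $\phi(\sbe)$ can be covered by $\#B_n(\sbe)$ intervals of length $\beta^{-n}$, and \eqref{eq:full} gives $\#B_n(\sbe)\ge\beta^n$.

For the upper bound, partition $(0,1]$ according to the first $n$ digits of the itinerary, and call the nonempty parts \emph{$n$-cylinders}. By induction on $n$, each of them is an interval of the form $(u,v]$, on which $T^n$ is affine with slope $\beta^n$. Let $N_n$ be their number. Then $N_0=1$ and $\#B_n(\sbe)\le N_n$.

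Fix $k$ with $\beta^k\ge3$, and let $\delta\in(0,1]$ be the length of the shortest $k$-cylinder. An interval $J\subseteq(0,1]$ meets at most $2+|J|/\delta$ of the $k$-cylinders, since it contains all those it meets except possibly the first and the last. The $(n+k)$-cylinders inside an $n$-cylinder $C$ correspond bijectively to the $k$-cylinders that meet $T^n(C)$, which is an interval of length $\beta^n|C|$. Summing over $C$ gives
\[
N_{n+k}\le2N_n+\frac{\beta^n}{\delta}.
\]
So $N_n\le\beta^n/\delta$ implies $N_{n+k}\le3\beta^n/\delta\le\beta^{n+k}/\delta$. By induction, $N_n\le\beta^n/\delta$ for all multiples $n$ of $k$, and therefore $h(\sbe)\le\log\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Take $q$ from Proposition \ref{prop:base}. Then $\ws_q=\sbe$, which is nonempty by \eqref{eq:full}. Lemma \ref{lem:core} and Proposition \ref{prop:entropy} give $H(q)=h(\sbe)=\log\beta$.
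\end{proof}

\begin{remark}
The construction is explicit. Let $M=1$. For $\beta=(1+\sqrt5)/2$, the orbit of $1$ is $1\mapsto\beta/2\mapsto1/2\mapsto1$. So $a=(110)^\infty$, and $q\approx1.83929$ solves $q^3=q^2+q+1$. For $\beta=\sqrt2$ we get $a=1(10)^\infty$, and $q\approx1.80194$ solves $q^3=q^2+2q-1$.
\end{remark}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:dimension}

We need one standard fact (see \cite[Chapter 2]{Falconer}). If $F\subseteq\R$ and $f:F\to\R$ satisfies $|f(u)-f(v)|\le K|u-v|^s$ on $F$ for some constants $K,s>0$, then $\dim_HF\ge s\dim_Hf(F)$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Fix $q\in(1,M+1]$. For each $k$, the set $\uq_q$ is covered by $\#B_k(\us_q)$ intervals of length $|I_q|\,q^{-k}$. Hence $\dim_H\uq_q\le H(q)/\log q$.

For the reverse inequality we may assume $H(q)>0$. Choose any $\beta$ with $0<\log\beta<H(q)$, and put $s:=\log\beta/\log q$. Theorem \ref{thm:onto} provides a base $p$ with $\ws_p=\sbe$ and $H(p)=\log\beta$. Since $H$ is nondecreasing, $p<q$. Thus $\sbe\subseteq\us_p\subseteq\us_q$, and
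\[
\pi_q(z)\le\frac pq\,\pi_p(z)<\frac pq\qquad\text{for all }z\in\sbe.
\]
Let $x,y\in\sbe$ first differ at position $k$, say with $x_k>y_k$. By \eqref{eq:difference},
\[
\pi_q(x)-\pi_q(y)\ge q^{-k}\big(1-\pi_q(\si^ky)\big)\ge q^{-k}\Big(1-\frac pq\Big).
\]
Together with \eqref{eq:close}, this gives
\[
|\phi_\beta(x)-\phi_\beta(y)|\le\beta^{1-k}=\beta\,q^{-ks}\le\beta\Big(1-\frac pq\Big)^{-s}|\pi_q(x)-\pi_q(y)|^s.
\]
So $\pi_q(x)\mapsto\phi_\beta(x)$ is a H\"older map of exponent $s$ from $\pi_q(\sbe)\subseteq\uq_q$ onto $\phi_\beta(\sbe)$. The latter set has dimension $1$ by \eqref{eq:full}, so $\dim_H\uq_q\ge s$. Letting $\log\beta\nearrow H(q)$ proves the formula. The continuity of $\dim_H\uq_q$ then follows from Theorem \ref{thm:main1}.
\end{proof}

\end{document}
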